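\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PIV}{P$_{\rm IV}$}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}

\title{\bf Determinant Structure of the Algebraic Solutions for the Painlev\'e IV Equation and Its Higher Order Analogues in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the algebraic solutions of the Painlev\'e IV equation, and of the dressing chains of every period that generalize it, in odd characteristic $p$. For all values of the parameters they correspond bijectively to the solutions of an explicit system of quadratic equations, and they are given by a single determinant formula. We find their number, degree and genus, and decide which of them are rational. For $p\geq5$ the symmetric Painlev\'e IV equation has exactly four algebraic solutions. They are rational precisely when the parameters lie in $\Fp$, and then they are reductions of the Schur function solutions of Kajiwara and Ohta. For generic parameters they are the branches of one function on a curve of genus one.
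\end{abstract}

\section{Introduction}

Most solutions of the Painlev\'e equations are new transcendental functions. The exceptions occur at special values of the parameters, and they can often be written as determinants of classical functions. For the fourth equation \PIV,
\begin{equation}\label{P4}
\frac{d^2w}{dz^2}=\frac1{2w}\left(\frac{dw}{dz}\right)^2+\frac32w^3+4zw^2+2(z^2-\alpha)w+\frac\beta w,
\end{equation}
the rational solutions over $\mathbf C$ were classified by Murata \cite{Mu}. Their determinant structure was found by Kajiwara and Ohta \cite{KO} and, independently, by Noumi and Yamada \cite{NY1}.

\begin{prop}[Murata; Kajiwara--Ohta]\label{known}
The rational solutions of \eqref{P4} over $\mathbf C$ occur for a discrete set of parameters and form three families, the $-\frac1z$, $-2z$ and $-\frac23z$ hierarchies. Up to a linear term, each solution is the logarithmic derivative of a ratio of specialized Schur functions. The Young diagrams are rectangles for the first two hierarchies and $3$-cores for the third.
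\end{prop}

The equation \PIV{} belongs to the family of periodic dressing chains of Veselov and Shabat \cite{VS} and Adler \cite{Ad},
\begin{equation}\label{chain}
(v_i+v_{i+1})'+v_{i+1}^2-v_i^2=\lambda_{i+1}-\lambda_i,\qquad v_0+\cdots+v_{N-1}=\frac t2 .
\end{equation}
Here $'=d/dt$, $v_{i+N}=v_i$, and the parameters satisfy $\lambda_{i+N}=\lambda_i+1$. In the variables $f_i=v_i+v_{i+1}$ and $\alpha_i=\lambda_{i+1}-\lambda_i$ the chain becomes the Noumi--Yamada system of type $A^{(1)}_{N-1}$ \cite{NY2,Ta}. The case $N=4$ gives P$_{\rm V}$. The case $N=3$ is the symmetric form of \PIV,
\begin{equation}\label{sP4}
f_i'+f_i(f_{i+1}-f_{i+2})=\alpha_i\quad(i\in\Z/3\Z),\qquad \sum f_i=t,\qquad\sum\alpha_i=1
\end{equation}
(see Appendix A). G\'omez-Ullate, Grandati and Milson \cite{GGM} extended Proposition \ref{known} to every odd $N$: all rational solutions over $\mathbf C$ come from Wronskians of Hermite polynomials, labelled by the cycles of Maya diagrams studied in \cite{CGGM}.

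Much less is known in characteristic $p$. The closest work is that of Joshi and Roffelsen \cite{JR}, who constructed a polynomial integral of \PIV{} for each $p$. They described a method for obtaining, in a given characteristic, non-rational algebraic solutions from singular points of its fibres, and noted that these have no apparent counterpart in characteristic zero. Integrals for other Painlev\'e equations were constructed in \cite{JLR}. We know of no classification of the rational or algebraic solutions in characteristic $p$, and of no general formula for them, even for \PIV.

In this article we give both, for every period, every odd prime and all values of the parameters. The determinant structure, which over $\mathbf C$ is tied to special parameters, extends in characteristic $p$ to the whole parameter space. Section 2 treats the algebraic solutions. Section 3 picks out the rational ones and compares them with Proposition \ref{known}. Appendix B settles \eqref{sP4} for $p=2$.

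We use two classical tools: the $p$-curvature of a linear differential equation \cite{vdP,BCR}, and the correspondence between differential operators and line bundles on a spectral curve \cite{Kr,Mum}. The key is that the spectral curve of a closed chain is the Artin--Schreier curve $y^2=\lambda^p-\lambda+s$. On this curve we identify the line bundle of the chain with the product of the line bundles of $N$ harmonic oscillators.

\section{Algebraic Solutions}
\subsection{$\tau$ Function}

Let $k$ be an algebraically closed field of characteristic $p=2g+1$, and let $\lambda_i\in k$. We call a field $K\supset k(t)$ \emph{admissible} if it carries a $k$-derivation $\partial={}'$ with $t'=1$, and $K=K^p(t)$. Then $\partial^p=0$, and the field of constants is $K^p$. Examples are $k(t)$, its separable algebraic extensions, $k((t-a))$ and $k((1/t))$. An \emph{algebraic solution} means a solution in a fixed separable closure of $k(t)$. No generality is lost, because $d/dt$ does not extend to an inseparable algebraic extension.

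In any commutative ring of characteristic $p$ with a derivation such that $\partial^p=0$, Jacobson's formula for the $p$-curvature \cite{vdP,BCR} states that
\begin{equation}\label{jac}
(\partial+v)^p=\Psi(v),\qquad \Psi(v):=v^p+v^{(p-1)} .
\end{equation}
The map $\Psi$ is additive and its values are constants. It vanishes on logarithmic derivatives, since $\partial+f'/f=f^{-1}\partial f$. Also $\Psi(at)=(at)^p$ for $a\in k$.

Put $\kappa_i=4(\lambda_i-\lambda_i^{1/p})$. Then $\kappa_{i+N}=\kappa_i$, and $\kappa_i=\kappa_j$ if and only if $\lambda_i-\lambda_j\in\Fp$. We compare \eqref{chain} with the algebraic system
\begin{equation}\label{alg}
x_0^2-\kappa_0=x_1^2-\kappa_1=\cdots=x_{N-1}^2-\kappa_{N-1},\qquad x_0+\cdots+x_{N-1}=t,
\end{equation}
where $x_{i+N}=x_i$. The common value of $x_i^2-\kappa_i$ is denoted by $\xi$.

\begin{df}\label{deftau}
Let $\zeta$ be an indeterminate and $\lambda=\zeta^2$. Define $\chi(x,\mu)=\zeta+\sum_{n\ge1}\chi^{(n)}\zeta^{-n}$ by
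\[
2\chi^{(1)}=\frac{x^2}4+\frac12-\mu,\qquad 2\chi^{(n+1)}=-\frac{\partial\chi^{(n)}}{\partial x}-\sum_{a+b=n}\chi^{(a)}\chi^{(b)} .
\]
This is the formal logarithmic derivative of a Hermite--Weber function. Given a solution of \eqref{alg}, put $\chi_i=\chi(x_i,\lambda_i)$, $s=\xi^p/4$, and
\begin{equation}\label{y}
y=\zeta^p\left(1-\zeta^{2-2p}+s\zeta^{-2p}\right)^{1/2},\qquad\text{so that}\quad y^2=\lambda^p-\lambda+s .
\end{equation}
Let $e_0,e_1,\dots$ be the series $\lambda^a$ and $\lambda^ay$ $(a\ge0)$, listed by increasing degree in $\zeta$. Let $\langle f\rangle$ denote the coefficient of $\zeta^{-2}$ in $f/y$. With a further indeterminate $c$, put
\[
\rho_i=(\chi_i-c)(\chi_{i+1}-c)\cdots(\chi_{i+N-1}-c),\qquad D=Ng .
\]
We define the $D\times D$ determinant
\begin{equation}
\tau_i=\begin{vmatrix}
\langle e_0e_0\rho_i\rangle&\cdots&\langle e_0e_{D-1}\rho_i\rangle\\
\vdots&\ddots&\vdots\\
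\langle e_{D-1}e_0\rho_i\rangle&\cdots&\langle e_{D-1}e_{D-1}\rho_i\rangle
\end{vmatrix}.
\end{equation}
We write $\tau_i^\Box$ for the same determinant with the last column replaced by $(\langle e_ae_D\rho_i\rangle)_{0\le a<D}$.
\end{df}

All the entries are polynomials over $\Fp$ in the $x_j$, the $\lambda_j$ and $c$. Our main result is the following.

\begin{thm}\label{main1}
Let $K$ be admissible and $N\geq2$. The formula
\begin{equation}\label{vtox}
x_i^p=2\Psi(v_i)
\end{equation}
defines a bijection from the solutions of \eqref{chain} in $K$ onto the solutions of \eqref{alg} in $K$. For every solution of \eqref{alg} the $\tau_i$ are nonzero, the ratios $\tau_i^\Box/\tau_i$ do not depend on $c$, and the inverse map is
\begin{equation}\label{xtov}
v_i=\frac{x_i}2+\frac{\tau_i^\Box}{\tau_i}-\frac{\tau_{i+1}^\Box}{\tau_{i+1}} .
\end{equation}
\end{thm}

Let $\mathcal E$ be the set of sign vectors $\ep\in\{\pm1\}^N$ for which $m=\ep_0+\cdots+\ep_{N-1}$ is positive and prime to $p$. Let $\kappa^{(1)},\dots,\kappa^{(\ell)}$ be the distinct values among the $\kappa_i$. Thus $\ell$ is the number of classes of the $\lambda_i$ modulo $\Fp$. Let $m_a$ be the sum of the $\ep_i$ over those $0\le i<N$ with $\kappa_i=\kappa^{(a)}$.

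\begin{thm}\label{main2}
Every solution of \eqref{chain} in an admissible field is algebraic over $k(t)$. For all values of the parameters there are exactly $|\mathcal E|$ algebraic solutions. They can be labelled $v^\ep$, $\ep\in\mathcal E$, by their expansions in $k((1/t))$,
\begin{equation}\label{label}
v^\ep_i=\frac{\ep_it}{2m}+O(t^{-1}).
\end{equation}
The field $k(v^\ep_0,\dots,v^\ep_{N-1})$ has genus $1+2^{\ell-2}(\ell-3)$, and its degree over $k(t)$ is
\begin{equation}\label{degree}
\tfrac12\,\#\bigl\{\delta\in\{\pm1\}^\ell:\ \delta_1m_1+\cdots+\delta_\ell m_\ell\not\equiv0\ (\mathrm{mod}\ p)\bigr\}.
\end{equation}
\end{thm}

\begin{rem}
\begin{enumerate}
\item If $N$ is odd and $p>N$, there are $2^{N-1}$ algebraic solutions. For generic parameters $\ell=N$, and they are all conjugate over $k(t)$.
\item No genericity is assumed in either theorem. In particular, \eqref{xtov} holds when some of the $\lambda_i$ coincide.
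\end{enumerate}
\end{rem}

There is also a consequence for the formal solutions in characteristic zero.

\begin{cor}\label{formal}
Let $\ep\in\{\pm1\}^N$ have sum $m>0$. The chain \eqref{chain} has a unique formal solution $v_i=\ep_it/(2m)+\sum_{n\ge1}v_{i,n}t^{-n}$ with $v_{i,n}\in\Z[\frac1{2m}][\lambda_0,\dots,\lambda_{N-1}]$. For every prime $p\nmid2m$ and all values $\lambda_i\in k$, its reduction is algebraic of degree at most $2^{N-1}$ and is given by \eqref{xtov}.
\end{cor}

\subsection{Proof of Theorems}

Theorem \ref{main1} follows from three propositions. The first one holds for $N=1$ as well, and we shall use that case.

\begin{prop}\label{propA}
If $v$ solves \eqref{chain}, then the $x_i$ defined by \eqref{vtox} solve \eqref{alg}.
\end{prop}

\begin{prop}\label{propB}
Two solutions of \eqref{chain} in $K$ with the same $x_i$ coincide.
\end{prop}

\begin{prop}\label{propC}
Let $x$ solve \eqref{alg} in $K$. Then $\tau_i\ne0$ and $\tau_i^\Box/\tau_i\in K$, and \eqref{xtov} defines a solution of \eqref{chain} satisfying \eqref{vtox}.
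\end{prop}

We work in $\mathcal F=K((\zeta^{-1}))$, where $\partial$ acts on the coefficients, so that $\partial^p=0$. The \emph{degree} of a nonzero series is its highest exponent, and the series is \emph{monic} if its leading coefficient is $1$. If $V\subset V'$ are $K$-subspaces whose degrees are bounded below, then $\dim V'/V$ is the number of degrees that occur in $V'$ but not in $V$.

Let $\sigma$ be the continuous $K$-automorphism of $\mathcal F$ with $\sigma\zeta=\zeta(1+\zeta^{-2})^{1/2}$. It sends $\lambda$ to $\lambda+1$ and commutes with $\partial$. It preserves the degree and the two leading coefficients of every series.

For $u\in K$, the Riccati equation
\begin{equation}\label{ric}
r'+r^2=\lambda+u
\end{equation}
has a unique solution of the form $r[u]=\zeta+O(\zeta^{-1})$, as one sees by comparing coefficients. Its coefficient of $\zeta^{-1}$ is $u/2$, and $r[u+1]=\sigma r[u]$. Put
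\[
M[u]=K[\lambda]+K[\lambda]\,r[u],\qquad y[u]=\Psi(r[u]).
\]
The degrees that occur in $M[u]$ are exactly $0,1,2,\dots$. By \eqref{ric}, $M[u]$ is stable under $\partial+r[u]$.

\begin{lem}\label{le1}
We have $y[u]M[u]\subset M[u]$, $\ y[u]=\zeta^p+O(\zeta^{-1})$, and $y[u]^2\in K^p[\lambda]$.
\end{lem}

\begin{proof}
The first two assertions follow from \eqref{jac}. Write $r=r[u]$ and $\bar r(\zeta)=r(-\zeta)$. Both series solve \eqref{ric}, so $r+\bar r=-(r-\bar r)'/(r-\bar r)$. Hence $\Psi(\bar r)=-\Psi(r)$, which means that $y[u]$ is odd in $\zeta$. Now $y[u]^2$ lies in $M[u]$ and is even, whereas $r$ is not even. So $y[u]^2\in K[\lambda]$. Its coefficients are constants, because those of $y[u]$ are.
\end{proof}

\begin{lem}\label{le2}
Let $v\in K$ and $\mu\in k$ satisfy $v'+v^2=u+\mu$. Put $\tilde u=u-2v'$, $r=r[u]$ and $\tilde r=r[\tilde u]$. Then
\begin{equation}\label{darboux}
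\tilde r=r+\frac{(r-v)'}{r-v},\qquad(\tilde r+v)(r-v)=\lambda-\mu,\qquad y[\tilde u]=y[u].
\end{equation}
\end{lem}

\begin{proof}
Put $\hat r=r+(r-v)'/(r-v)$, so that $\hat r=\zeta+O(\zeta^{-1})$. From $(r-v)'=\lambda-\mu+v^2-r^2$ we get $(\hat r+v)(r-v)=\lambda-\mu$. Taking the logarithmic derivative gives $(\hat r+v)'=(\hat r+v)(r-\hat r)$. Therefore
\[
\hat r'+\hat r^2=-v'+v^2+(\hat r+v)(r-v)=\lambda+\tilde u,
\]
and $\hat r=\tilde r$. The last identity holds because $\Psi$ vanishes on logarithmic derivatives.
\end{proof}

For $s\in K^p$, define $y$ by \eqref{y} and put $R=K[\lambda,y]\subset\mathcal F$. The affine curve $y^2=\lambda^p-\lambda+s$ is smooth, since the derivative of the right-hand side with respect to $\lambda$ is $-1$. So $R$ is a Dedekind domain. We have $y'=0$ and $\sigma y=y$, and hence $R$ is stable under $\partial$ and $\sigma$. The degrees that occur in $R$ are all the nonnegative integers except the $g$ numbers $1,3,\dots,2g-1$. The degrees in any fractional ideal of $R$ are bounded below.

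If $y[u]=y$, then Lemma \ref{le1} gives $y=A+B\,r[u]$ with $A,B\in K[\lambda]$ and $B\neq0$. In this case $M[u]$ is a fractional ideal of $R$.

\begin{lem}\label{le3}
In the setting of Lemma \ref{le2}, suppose that $y[u]=y=A+Br$. Then
\[
A(\mu)+B(\mu)v=\Psi(v),\qquad \Psi(v)^2=\mu^p-\mu+s,\qquad (r-v)M[\tilde u]=\fm M[u],
\]
where $\fm$ is the maximal ideal $(\lambda-\mu,\ y-\Psi(v))$ of $R$.
\end{lem}

\begin{proof}
Define $\mathrm{ev}:M[u]\to K$ by $\mathrm{ev}(a+br)=a(\mu)+b(\mu)v$. Its kernel is $K[\lambda](r-v)+K[\lambda](\lambda-\mu)$, which equals $(r-v)M[\tilde u]$ by \eqref{darboux}. We have
\[
(\partial+r)(a+br)=a'+b(\lambda+u)+(a+b')r .
\]
Together with $u+\mu=v'+v^2$, this gives $\mathrm{ev}\circ(\partial+r)=(\partial+v)\circ\mathrm{ev}$. Applying this $p$ times, we get $\mathrm{ev}(yf)=\Psi(v)\,\mathrm{ev}(f)$. The cases $f=1$ and $f=y$ give the first two identities. We also see that $\fm M[u]\subset\ker\mathrm{ev}$. Both spaces have codimension one in $M[u]$, so they are equal.
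\end{proof}

\begin{lem}\label{le4}
Let $I$ be a fractional ideal of $R$ with $\sigma I=fI$ for some nonzero $f$ in the fraction field of $R$. Then $I$ is principal.
\end{lem}

\begin{proof}
Let $h$ be the monic element of lowest degree in $I$. Since $\sigma$ preserves degrees, $\deg f=0$, and we may take $f$ monic. Then $\sigma h=fh$, so $J=h^{-1}I$ is invariant under $\sigma$. It contains $R$ and has no element of negative degree. Hence $\dim R/J^{-1}=\dim J/R\le g$.

Suppose that $J\ne R$. The minimal polynomial of $\lambda$ on $R/J^{-1}$ is invariant under $\lambda\mapsto\lambda+1$, and its degree lies between $1$ and $g$. This is impossible, because such a polynomial has at least $p$ roots.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
Put $u_i=v_i'+v_i^2-\lambda_i$. The chain says that $u_{i+1}=u_i-2v_i'$, and $u_N=u_0-1$. By Lemma \ref{le2} all the $y[u_i]$ are equal, and so $y[u_0]=\sigma y[u_N]=\sigma y[u_0]$. By Lemma \ref{le1}, $y[u_0]^2-(\lambda^p-\lambda)$ is a polynomial in $\lambda$ of degree less than $p$. It is invariant under $\sigma$, and hence it is an element $s$ of $K^p$. Lemma \ref{le3} now gives
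\begin{equation}\label{curve}
y[u_i]^2=\lambda^p-\lambda+s,\qquad s=\Psi(v_i)^2-\lambda_i^p+\lambda_i=\tfrac14(x_i^2-\kappa_i)^p
\end{equation}
for every $i$. Finally, $\sum_{i<N}x_i^p=2\Psi(t/2)=t^p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
By \eqref{curve}, the $x_i$ determine $s$ and the ideals
\begin{equation}\label{mi}
\fm_i=(\lambda-\lambda_i,\ y-x_i^p/2).
\end{equation}
We apply Lemma \ref{le3} at each of the $N$ steps and use $M[u_N]=\sigma^{-1}M[u_0]$. This gives
\[
\prod_{i=0}^{N-1}(r[u_i]-v_i)\cdot\sigma^{-1}M[u_0]=\fm_0\cdots\fm_{N-1}\,M[u_0].
\]
Let $\hat v$ be a second solution with the same $x_i$, and let $\hat u_i$ be its potentials. Then $M[\hat u_0]M[u_0]^{-1}$ satisfies the hypothesis of Lemma \ref{le4}, so $M[\hat u_0]=hM[u_0]$ for some $h$. Comparing degrees gives $\deg h=0$. Since $h\in M[\hat u_0]$, we have $h\in K$, and the two ideals are equal. Then $r[\hat u_0]-r[u_0]$ lies in $M[u_0]$ and is $O(\zeta^{-1})$. So it vanishes, and $\hat u_0=u_0$.

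Now $r[u_0]-v_0$ and $r[u_0]-\hat v_0$ both lie in $\fm_0M[u_0]$, whose nonzero elements have positive degree by Lemma \ref{le3}. Hence $\hat v_0=v_0$. It follows that $\hat u_1=u_1$, and we continue by induction.
\end{proof}

We turn to Proposition \ref{propC}. Fix a solution $x$ of \eqref{alg} in $K$. Take $s$, $y$ and $\chi_i$ from Definition \ref{deftau}, and $\fm_i$ from \eqref{mi}. Put
\[
J_i=K[\lambda]+K[\lambda]\chi_i .
\]

\begin{lem}\label{le5}
The space $J_i$ is a fractional ideal of $R$ and is stable under $\partial+x_i'\chi_i$. Moreover, $J_{i+N}=\sigma^{-1}J_i$, and
\begin{equation}\label{osc}
(\chi_i-x_i/2)\,J_{i+N}=\fm_iJ_i,\qquad \frac{(\chi_i-x_i/2)'}{\chi_i-x_i/2}=x_i'(\chi_{i+N}-\chi_i).
\end{equation}
\end{lem}

\begin{proof}
First let $x$ be an indeterminate and $\mu\in k$, and work over the admissible field $k(x)$ with the derivation $d/dx$. There $v=x/2$ solves the chain with $N=1$ and $\lambda_0=\mu$. Its potential is $u=x^2/4+1/2-\mu$, and $\tilde u=u-1$. Thus $r[u]=\chi(x,\mu)=:\chi$ and $r[\tilde u]=\chi(x,\mu+1)=\sigma^{-1}\chi$. By \eqref{curve},
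\[
y[u]^2=\lambda^p-\lambda+(x/2)^{2p}-\mu^p+\mu .
\]
The operator $\partial_x+\chi$ preserves $k[x,\lambda]+k[x,\lambda]\chi$, so this space contains $y[u]$ and $y[u]\chi$. Write $y[u]=A+B\chi$. By Lemma \ref{le3}, $A+Bx/2$ takes the value $(x/2)^p$ at $\lambda=\mu$.

These identities, and those in \eqref{darboux}, have coefficients in $k[x]$. So we may substitute $x=x_i$ and $\mu=\lambda_i$. By \eqref{alg}, the series $y[u]$ becomes the same series $y$ for every $i$. It follows that $J_i$ is a fractional ideal of $R$. We also obtain $\chi_{i+N}=\sigma^{-1}\chi_i$ and
\[
(\chi_{i+N}+x_i/2)(\chi_i-x_i/2)=\lambda-\lambda_i .
\]
Hence $(\chi_i-x_i/2)J_{i+N}$ is the kernel of the map $a+b\chi_i\mapsto a(\lambda_i)+b(\lambda_i)x_i/2$ on $J_i$. It is therefore an $R$-submodule of codimension one. On the quotient, $\lambda$ acts as $\lambda_i$ and $y$ acts as $(x_i/2)^p=x_i^p/2$. This proves the first identity in \eqref{osc}.

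By the chain rule, \eqref{ric} gives $\chi_i'+x_i'\chi_i^2\in K[\lambda]$, which proves the stability. In the same way, the first identity in \eqref{darboux} gives the second identity in \eqref{osc}.
\end{proof}

We now multiply the $N$ oscillators. Put
\[
P_i=J_iJ_{i+1}\cdots J_{i+N-1},\qquad \omega_i=\sum_{j=i}^{i+N-1}x_j'\chi_j .
\]
By the Leibniz rule, $P_i$ is stable under $\partial+\omega_i$. Since $x_0+\cdots+x_{N-1}=t$, we have $\omega_i=\zeta+O(\zeta^{-1})$. Let
\[
h_i=\zeta^{d_i}(1+b_i\zeta^{-1}+\cdots)
\]
be the monic element of lowest degree in $P_i$. The operator $\partial+\omega_i$ raises degrees by exactly one, so the degrees in $P_i$ are $d_i,d_i+1,\dots$.

\begin{lem}\label{le6}
The elements $v_i=x_i/2+b_i-b_{i+1}$ solve \eqref{chain} and satisfy \eqref{vtox}.
\end{lem}

\begin{proof}
Put $r_i=\omega_i+h_i'/h_i$, so that $r_i=\zeta+O(\zeta^{-1})$. The series
\[
(\partial+\omega_i)^2h_i-\lambda h_i=(r_i'+r_i^2-\lambda)h_i
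\]
lies in $P_i$ and has degree at most $d_i$. So it equals $u_ih_i$ with $u_i\in K$, and $r_i=r[u_i]$. The subspace $h_iM[u_i]$ of $P_i$ has the same degrees as $P_i$, whence $P_i=h_iM[u_i]$. In particular $M[u_i]$ is an $R$-module, so it contains $y$. It also contains $y[u_i]$, and $y[u_i]-y=O(\zeta^{-1})$. Hence $y[u_i]=y$.

Put $q_i=(\chi_i-x_i/2)h_{i+1}/h_i$. We have $P_{i+1}J_i=P_iJ_{i+N}$ and $\omega_{i+1}-\omega_i=x_i'(\chi_{i+N}-\chi_i)$. So \eqref{osc} gives
\begin{equation}\label{q}
q_iM[u_{i+1}]=\fm_iM[u_i],\qquad r_{i+1}=r_i+q_i'/q_i .
\end{equation}
The space $\fm_iM[u_i]$ has codimension one in $M[u_i]$, which forces $\deg q_i=1$. Thus $q_i$ is a monic element of degree one in $M[u_i]$. Its constant term is $-x_i/2+b_{i+1}-b_i$, and so $q_i=r_i-v_i$.

The generators of $\fm_i$ are constants, so $\fm_iM[u_i]$ is stable under $\partial+r_i$. It therefore contains
\[
(\partial+r_i)q_i+v_iq_i-(\lambda-\lambda_i)=u_i+\lambda_i-v_i'-v_i^2 .
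\]
By \eqref{q} it has no element of degree zero, and hence $v_i'+v_i^2=u_i+\lambda_i$. Lemma \ref{le2} and \eqref{q} now give $u_{i+1}=u_i-2v_i'$. These two relations imply the differential equations in \eqref{chain}. Comparing \eqref{q} with Lemma \ref{le3}, we find $\Psi(v_i)=x_i^p/2$.

Finally, $h_{i+N}=\sigma^{-1}h_i$, so $b_{i+N}=b_i$. Hence $v_{i+N}=v_i$ and $\sum_{i<N}v_i=t/2$.
\end{proof}

\begin{lem}\label{le7}
We have $\tau_i\ne0$ and $b_i=\tau_i^\Box/\tau_i$.
\end{lem}

\begin{proof}
Put $I=P_i^{-1}\subset R$. Counting degrees gives $\dim J_j/R=g$, and hence $\dim R/I=\dim P_i/R=D$. In particular, $d_i=g-D$.

The ideal $I$ is stable under $\partial-\omega_i$, because
\[
(f'-\omega_if)h=(fh)'-f\,(\partial+\omega_i)h\in R\qquad(f\in I,\ h\in P_i).
\]
So its degrees are $d^*,d^*+1,\dots$ for some $d^*$. We have $d^*\geq2g$, since $2g-1$ is not a degree in $R$. Counting degrees again gives $d^*=D+g=\deg e_D$. Therefore $e_0,\dots,e_{D-1}$ form a basis of $R/I$, and the monic element of lowest degree in $I$ has the form
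\[
h^*=e_D-\sum_{a<D}\gamma_ae_a,\qquad\gamma_a\in K .
\]
The product $h_ih^*$ lies in $R$ and has degree $2g<p$. So it is a polynomial in $\lambda$, and $h^*=\zeta^{d^*}(1-b_i\zeta^{-1}+\cdots)$. Each $e_a$ is even or odd in $\zeta$, and $\deg e_{D-1}=d^*-1$ because $N\ge2$. Hence $b_i=\gamma_{D-1}$.

We next give $c$ a value in $k$. Since $J_j=R+R(\chi_j-c)$, we have $\operatorname{ord}_{\mathfrak q}J_j=\min(0,\operatorname{ord}_{\mathfrak q}(\chi_j-c))$ at each prime $\mathfrak q$ of $R$. For all but finitely many $c$, none of the factors of $\rho_i$ vanishes at a prime dividing $I$. For such $c$, we have $\operatorname{ord}_{\mathfrak q}\rho_i=-\operatorname{ord}_{\mathfrak q}I$ at these primes, and $\rho_i$ is regular at all other primes. Thus
\begin{equation}\label{ann}
I=\{h\in R:\ h\rho_i\in R\}.
\end{equation}

Let $f=a+by$ with $a,b\in K(\lambda)$. As $y$ is odd in $\zeta$, the values $\langle\lambda^jyf\rangle$ and $\langle\lambda^jf\rangle$ are the coefficients of $\lambda^{-j-1}$ in the expansions at infinity of $a$ and $b$, respectively. So $f\in R$ if and only if $\langle ef\rangle=0$ for all $e\in R$.

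By \eqref{ann}, the symmetric bilinear form $\langle eh\rho_i\rangle$ on $R$ therefore has radical exactly $I$. Its Gram determinant on $R/I$ is $\tau_i$, so $\tau_i\ne0$. Since $h^*\in I$,
\[
\sum_{a<D}\langle e_je_a\rho_i\rangle\,\gamma_a=\langle e_je_D\rho_i\rangle\qquad(0\le j<D),
\]
and Cramer's rule gives $b_i\tau_i=\tau_i^\Box$. This holds for infinitely many values of $c$, and hence identically in $c$.
\end{proof}

Lemmas \ref{le6} and \ref{le7} prove Proposition \ref{propC}, and with it Theorem \ref{main1}.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $v$ be a solution in an admissible field $K$, and put $K_1=k(x_0,\dots,x_{N-1})$. This field is algebraic over $k(\xi)$ and contains $t$, so it is finite over $k(t)$. It is separable over $k(t)$, because $t'=1$ shows that $t$ is not a $p$-th power. So $K_1$ is admissible. Existence in $K_1$ and uniqueness in $K$ (Theorem \ref{main1}) give $v_i\in K_1$. The subfield $k(v_0,\dots,v_{N-1})$ contains $t$ and is also admissible, so it contains the $x_i$. Hence it equals $K_1$.

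To count the solutions, we solve \eqref{alg} in an algebraic closure of $k((1/t))$, whose absolute value satisfies $|t|>1$. The relation $\sum x_i=t$ forces $|\xi|>1$. Let $\eta^2=\xi$. Then there are signs $\ep_i$, with sum $m$, such that
\[
x_i=\ep_i\eta\,(1+\kappa_i\eta^{-2})^{1/2},\qquad t=m\eta+O(\eta^{-1}).
\]
The second relation shows that $p\nmid m$. Changing the sign of $\eta$ if necessary, we have $\ep\in\mathcal E$. Conversely, for each $\ep\in\mathcal E$, inversion of the second series gives a unique $\eta$ with $|\eta|>1$, and this $\eta$ lies in $k((1/t))$. We get $x_i=\ep_it/m+O(t^{-1})$, and these leading terms determine $\ep\in\mathcal E$.

So there are exactly $|\mathcal E|$ solutions, all in $k((1/t))$. If $f\in k((1/t))$ has degree $d\geq0$ in $t$, then $\Psi(f)$ has degree $pd$. Applying this to $f=v_i-\ep_it/(2m)$ gives \eqref{label}.

Put $\eta_a=\eta(1+\kappa^{(a)}\eta^{-2})^{1/2}$. Then
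\[
K_1=k(\eta_1,\dots,\eta_\ell),\qquad\eta_a^2=\xi+\kappa^{(a)},\qquad t=m_1\eta_1+\cdots+m_\ell\eta_\ell .
\]
This is a Kummer extension of $k(\xi)$ of degree $2^\ell$. It is ramified, with index two, exactly over the $\ell+1$ points $-\kappa^{(1)},\dots,-\kappa^{(\ell)},\infty$. The Hurwitz formula gives the genus. The places over $\xi=\infty$ correspond to the vectors $\delta\in\{\pm1\}^\ell$ up to sign, through $\eta_a\sim\delta_a\sqrt\xi$. At such a place $t$ has a simple pole if $\sum\delta_am_a\ne0$ in $k$, and is regular otherwise. It has no other poles, which proves \eqref{degree}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{formal}]
The coefficient of $t^{1-n}$ in \eqref{chain} expresses $\ep_{i+1}v_{i+1,n}-\ep_iv_{i,n}$ as a polynomial in the earlier coefficients and the parameters. These $N$ equations are compatible, because the sum of the differential equations is the derivative of the normalization $\sum v_i=t/2$. They determine the $\ep_iv_{i,n}$ up to a common additive constant. The condition $\sum_iv_{i,n}=0$ fixes this constant after a division by $m$. The reduction is a solution in $k((1/t))$, so Theorems \ref{main1} and \ref{main2} apply to it.
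\end{proof}

\section{Rational Solutions}

Let $S_Y$ be the Schur function of a Young diagram $Y=(Y_1,\dots,Y_l)$. In characteristic zero it is defined by
\[
S_Y=\det(S_{Y_a-a+b})_{1\le a,b\le l},\qquad\sum_{n\ge0}S_n\,\zeta^n=\exp(t_1\zeta+t_2\zeta^2+\cdots),\qquad S_n=0\quad(n<0).
\]
To a set $X=\{a_1>\cdots>a_l\}$ of nonnegative integers we attach the diagram $Y(X)$ with rows $a_j-l+j$.

Suppose that $\ell=1$. Subtracting a common constant from the $\lambda_i$, we may assume that they lie in $\Fp$. Given $\ep\in\mathcal E$ with $\nu$ minus signs, list the indices $0,\dots,N-1$ as $j_0,\dots,j_{2\nu},l_1,\dots,l_{m-1}$, where $\ep_{j_a}=(-1)^a$ and $\ep_{l_a}=1$. Since $p\nmid m$, we can choose integers $n_i\geq0$ with
\[
n_i\equiv m\lambda_i\ (\mathrm{mod}\ p),\qquad n_{j_a}\equiv0,\quad n_{l_a}\equiv a\ (\mathrm{mod}\ m),\qquad n_{j_0}<\cdots<n_{j_{2\nu}} .
\]
For $n\in\Z$, let $\theta(n)\in\{0,1\}$ be the sum of the $\ep_i$ over all $i$ with $n_i>n$ and $n_i\equiv n\pmod m$. Put
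\[
X_0=\{n\geq0:\theta(n)=1\},\qquad X_{i+1}=X_i\,\triangle\,\{n_i\}\quad(0\le i<N),
\]
where $\triangle$ is the symmetric difference. Rescale the polynomial $S_{Y(X_i)}(t,m/2,0,\dots)$ so that its coefficients are coprime integers, and let $T_i\in\Fp[t]$ be its reduction.

\begin{thm}\label{main3}
The solution $v^\ep$ is rational if and only if either $\ell=1$, or $\ell=2$ and $m_1\equiv m_2\pmod p$. If $\ell=1$, then
\begin{equation}\label{schur}
v_i^\ep=\frac{\ep_it}{2m}+\left(\log\frac{T_{i+1}}{T_i}\right)'\qquad(0\le i<N).
\end{equation}
In particular, let $N$ be odd and $p>N$. Then a rational solution exists if and only if all the $\alpha_i$ lie in $\Fp$. In that case there are exactly $2^{N-1}$ of them, all given by \eqref{schur}.
\end{thm}

\begin{rem}
The sets $X_i$ form a cycle of Maya diagrams, and the solutions in characteristic zero attached to such cycles are known \cite{CGGM,GGM}. What is new is that for $\ell=1$ their reductions exhaust all the solutions in characteristic $p$. The rational solutions with $\ell=2$ are given by \eqref{xtov}.
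\end{rem}

For \PIV{} itself we obtain the following.

\begin{cor}\label{corP4}
For odd $p$, the complete list of algebraic solutions of \eqref{sP4} is as follows.
\begin{center}
\begin{tabular}{c|l|l}
number of $\alpha_i$ in $\Fp$&$p\geq5$&$p=3$\\ \hline
$3$&four rational&three rational\\
$1$&two conjugate pairs, genus $0$&one rational; one pair, genus $0$\\
$0$&four conjugates, genus $1$&three conjugates, genus $1$
\end{tabular}
\end{center}
In the first row, \eqref{schur} involves $3$-cores for $\ep=(+,+,+)$, which occurs only when $p\ge5$. It involves rectangles for the other three sign vectors.
\end{cor}

\begin{rem}
\begin{enumerate}
\item For $p\geq5$ and $\beta\ne0$, the scalar equation \eqref{P4} thus has exactly four algebraic solutions. They are rational if and only if $\alpha\in\Fp$ and $\sqrt{-\beta/2}\in\Fp$. Then one comes from the $-\frac23z$ hierarchy, one from the $-2z$ hierarchy, and two from the $-\frac1z$ hierarchy. So all the hierarchies of Proposition \ref{known} occur together at each of these parameter values.
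\item For $p=3$ there are rational solutions depending on a continuous parameter, which does not happen over $\mathbf C$. An example, for $(\alpha_0,\alpha_1,\alpha_2)=(0,a,1-a)$ with any $a\in k$, is
\begin{equation}\label{ex}
f_0=\frac{t^6-a^3+a}{t(t^2-a)(t^2-a+1)},\qquad f_1+f_2=t-f_0,\qquad f_2-f_1=\frac{f_0'}{f_0} .
\end{equation}
A direct verification is given in Appendix A.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{main3}]
A rational solution generates a field of genus zero, so $\ell\le2$ by Theorem \ref{main2}. For $\ell=1$, the degree \eqref{degree} is one. For $\ell=2$ we have $m_1+m_2=m\not\equiv0$, so the degree is one exactly when $m_1\equiv m_2$. If $N$ is odd and $p>N$, this cannot happen, because $m_1-m_2$ is odd and $|m_1-m_2|\le N$.

To prove \eqref{schur}, we first work in characteristic zero. The functions $\psi_n=e^{t^2/4m}S_n(t,m/2,0,\dots)$ satisfy
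\[
\psi_n''=\left(u_\emptyset+\frac nm\right)\psi_n,\qquad u_\emptyset=\frac{t^2}{4m^2}+\frac1{2m}.
\]
The Wronskian of the $\psi_n$ with $n\in X$ is
\[
W_X=\pm e^{|X|t^2/4m}S_{Y(X)}(t,m/2,0,\dots).
\]
Put $u_X=u_\emptyset-2(\log W_X)''$. Crum's theorem \cite{Cr} states that, for $n\notin X$, the ratio $W_{X\cup\{n\}}/W_X$ solves $\psi''=(u_X+n/m)\psi$. It follows that, whenever $\tilde X=X\triangle\{n\}$, the function $v=(\log W_{\tilde X}/W_X)'$ satisfies
\[
v'+v^2=u_X+n/m,\qquad u_{\tilde X}=u_X-2v' .
\]

The $n_i$ are distinct. The difference $\theta(n-m)-\theta(n)$ equals $\ep_i$ if $n=n_i$, and is zero otherwise. Also $\theta(n)=1$ for $n<0$. Hence
\[
|X_{i+1}|=|X_i|+\ep_i,\qquad X_N=\{0,\dots,m-1\}\cup(X_0+m).
\]
So $Y(X_N)=Y(X_0)$ and $u_{X_N}=u_{X_0}-1$. Therefore the functions $(\log W_{X_{i+1}}/W_{X_i})'$ solve \eqref{chain} with the parameters $n_i/m$.

These functions lie in the localization of $\Z[t]$ at the prime ideal $p\Z[t]$, and their reductions are the right-hand sides of \eqref{schur}. The reductions solve \eqref{chain} with the parameters $\lambda_i$ and have the form \eqref{label}. By Theorem \ref{main2}, they are the $v_i^\ep$.
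\end{proof}

\begin{proof}[Proof of Corollary \ref{corP4}]
The three rows correspond to $\ell=1,2,3$. The set $\mathcal E$ consists of the three vectors with one minus sign, together with $(+,+,+)$ if $p\neq3$. For $\ell=2$, the pair $(m_1,m_2)$ is, up to order, one of $(0,1)$, $(2,-1)$ and $(2,1)$. The table now follows from Theorem \ref{main2}.

For $m=3$, each $X_i$ contains $n-3$ whenever it contains $n\geq3$, so $Y(X_i)$ is a $3$-core. For $m=1$, we have $X_0=[0,n_{j_0})\cup[n_{j_1},n_{j_2})$, and each step moves one endpoint by one. So every $Y(X_i)$ is a rectangle, possibly empty.
\end{proof}

\section{Concluding Remarks}

We have classified the solutions of \PIV{} and of its higher order analogues of type $A$ in odd characteristic. The results are as follows.
\begin{enumerate}
\item For every period and all parameters, the algebraic solutions correspond bijectively to the solutions of \eqref{alg}, and they are given by the determinant formula \eqref{xtov}. There are no other solutions in formal Laurent series.
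\item Their number does not depend on the parameters. Their degree and genus are given by Theorem \ref{main2}.
\item When the parameters $\alpha_i$ lie in $\Fp$, all the solutions are reductions of Schur function solutions. The only other rational solutions are those with $\ell=2$ in Theorem \ref{main3}.
\end{enumerate}
These theorems give no new rational solutions over $\mathbf C$. Their consequence in characteristic zero is Corollary \ref{formal}, in which the bound on the degree does not depend on $p$. In characteristic $2$ we have treated only \eqref{sP4}. It would be interesting to know whether the solutions of P$_{\rm VI}$ and of the Garnier systems in characteristic $p$ have a similar product structure.

\appendix
\section{Derivation of the Scalar Equation}

Let $p$ be odd. Put $f=f_0$, $d=f_1-f_2$ and $\alpha=\alpha_1-\alpha_2$. Then \eqref{sP4} is equivalent to
\begin{equation}\label{fd}
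f'=\alpha_0-fd,\qquad d'=\tfrac12d^2-\tfrac12(t-f)^2+f(t-f)+\alpha .
\end{equation}
If $f\neq0$, which is automatic when $\alpha_0\ne0$, we can eliminate $d$ and obtain
\[
f''=\frac{f'^2-\alpha_0^2}{2f}+\frac32f^3-2tf^2+\left(\frac{t^2}2-\alpha\right)f .
\]
This is \eqref{P4} with $t=\sqrt2z$, $w=-\sqrt2f$ and $\beta=-2\alpha_0^2$.

For $p=3$ and $\alpha_0=0$, put $G=1/f$. Then \eqref{fd} becomes $d=G'/G$ and $G''=(t^2+\alpha)G-t$. For the function \eqref{ex} we have $\alpha=2a-1$, and both sides equal $-t^3/(t^6-a^3+a)$.

\section{Characteristic Two}

Let $p=2$. We show that \eqref{sP4} has exactly four algebraic solutions. We also show that a rational solution exists if and only if all the $\alpha_i$ lie in $\mathbf F_2$, and that all four are then rational.

The system reads $f_i'=f_i^2+tf_i+\alpha_i$. Differentiating and using $\partial^2=0$, we get $f_i=tf_i'$. Hence
\begin{equation}\label{two}
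f_i^2+(t+t^{-1})f_i+\alpha_i=0 .
\end{equation}
Conversely, differentiating \eqref{two} gives $f_i'=f_i/t=f_i^2+tf_i+\alpha_i$. If $f_0$ and $f_1$ satisfy \eqref{two}, then so does $f_2=t+f_0+f_1$, because $\sum\alpha_i=1$. The quadratic \eqref{two} is separable, so there are exactly four solutions.

A root of \eqref{two} in $k(t)$ is integral over $k[t,t^{-1}]$, so it lies in this ring. If $\alpha_i\ne0$, the root is a unit, hence a monomial, and \eqref{two} forces $\alpha_i=1$. Finally, the roots are $0$ and $t+t^{-1}$ for $\alpha_i=0$, and they are $t$ and $t^{-1}$ for $\alpha_i=1$.

\end{document}
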